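\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}
\title{Harmonic Models, Splittings, and Bernoullicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hayes's theorem that certain harmonic models and lopsided algebraic actions are factors of Bernoulli shifts, and are Bernoulli when the acting group is amenable. The factor map takes a Haar random point of the full torus and subtracts a correction which depends only on its error in the defining equations. This map commutes with translation by solutions, so its distribution is automatically the Haar measure. In particular, the orderability hypothesis is not needed for the existence of the factor map.
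\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a simple explanation of why many algebraic actions are factors of Bernoulli shifts. Let $G$ be a countable group. The \emph{Bernoulli shift} with base a standard probability space $(B,\beta)$ is the left shift action $G\actson (B^{G},\beta^{\otimes G})$. For $f$ in the integral group ring $\Z(G)$, the \emph{principal algebraic action} of $f$ is the action of $G$ on the Pontryagin dual $X_{f}$ of $\Z(G)/\Z(G)f$, equipped with its Haar measure $m_{X_{f}}$.

Algebraic actions rarely come with a visible independent generator, yet they are often Bernoulli. This holds for all ergodic algebraic actions of $\Z$ (see \cite{LindStructure}), and Rudolph--Schmidt \cite{RS} proved it for algebraic actions of $\Z^{d}$ with completely positive entropy. For noncommutative groups, Hayes \cite{Hayes} found two large families of examples: lopsided elements over left-ordered groups, and a borderline family, containing harmonic models, over left-ordered groups of sufficient growth. Lind--Schmidt \cite{LS} and Li--Liu \cite{LL} obtained explicit isomorphisms with Bernoulli shifts in the ordered lopsided case, without amenability. As Li--Liu point out, their method does not extend to the borderline family.

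We prove Hayes's results in the following form. A partial order $\preceq$ on $G$ is \emph{left-invariant} if $h\preceq h'$ implies $gh\preceq gh'$ for all $g\in G$. For finite $S\subseteq G$, set $B_{R}(S)=(S\cup\{1\}\cup S^{-1})^{R}$. We write $\T=\R/\Z$.

\begin{thm}\label{T:main}
Let $G$ be a countably infinite group, let $S\subseteq G\setminus\{1\}$ be finite, and let $f=m+\sum_{s\in S}a_{s}s\in\Z(G)$ with every $a_{s}\neq 0$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\sum_{s\in S}|a_{s}|<|m|$;
\item $\sum_{s\in S}|a_{s}|=|m|$, and there is a $C>0$ with $|B_{R}(S)|\geq CR^{5}$ for all integers $R\geq 1$.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item $G\actson (X_{f},m_{X_{f}})$ is a factor of the Bernoulli shift with base $(\T,m_{\T})$.
\item If $G$ is amenable and has a left-invariant partial order with $s\succ 1$ for all $s\in S$, then $G\actson (X_{f},m_{X_{f}})$ is isomorphic to a Bernoulli shift with entropy $\log|m|$.
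\end{enumerate}
\end{thm}

Case (b) contains \cite[Theorem 1.1]{Hayes}, and case (a) contains \cite[Theorem 1.2]{Hayes} (discard from $S$ any generator with coefficient zero). The extension to partial orders given there is also included. Note that (i) assumes no order at all. It comes from the following general fact, whose hypothesis is defined in Section \ref{S:notation}.

\begin{thm}\label{T:split}
Let $G$ be a countable group. If $f\in\Z(G)$ has an $\ell^{2}$ formal inverse, then $G\actson (X_{f},m_{X_{f}})$ is a factor of $G\actson(\T^{G},m_{\T^{G}})$.
\end{thm}

Here is the idea. The group $X_{f}$ is the kernel of a convolution operator $D\colon\T^{G}\to\T^{G}$. The formal inverse supplies an equivariant measurable section $\sigma$ of $D$, and the factor map is
\[\Phi(u)=u-\sigma(Du).\]
Since $\Phi(u+x)=\Phi(u)+x$ for $x\in X_{f}$, the distribution of $\Phi$ is translation invariant, so it is Haar measure.

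The proof in \cite{Hayes} instead convolves integer-valued noise with the formal inverse, and must then identify the resulting measure. This takes a product formula for its Fourier transform, a normal form for elements of $\Z(G)$ modulo $f$, a minimality argument using the order, and a choice of noise depending on the parity of $m$. The identity $\Phi(u+x)=\Phi(u)+x$ replaces all of these. We also replace the two other technical parts of \cite{Hayes}. There, the formal inverse is obtained from tracial von Neumann algebras and Varopoulos's random walk estimate, and the entropy from the Li--Thom theorem \cite{LiThom} and a Fuglede--Kadison determinant. Here the first comes from a direct estimate, and the second from counting solutions of $mt=c$ in $\T$. Apart from basic entropy theory, the only result we quote is the theorem of Ornstein--Weiss, which enters only in (ii) and in the same way as in \cite{Hayes}.

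Several ingredients have earlier sources. Convolving independent mean zero variables with an $\ell^{2}$ vector is the construction of Hayes \cite{HayesWE,HayesMax}; we apply it to the error $Du$. Measurable splitting of group extensions was used by Lind \cite{LindStructure,LindSplit} to study ergodic group automorphisms. For summable inverses, correcting an approximate solution by convolution is the usual shadowing argument, as in \cite{Mey}. Lind--Schmidt \cite{LS} recognized Haar measure by translation invariance in an example over the free group, using a carrying procedure on digits. Finally, Lemma \ref{L:growth} is an instance of Nash's method \cite{Nash}, combined with the averaging over balls of Coulhon--Saloff-Coste \cite{CSC}. What we have not found in the literature is Theorem \ref{T:split} and its proof by splitting $\T^{G}$.

The paper is arranged as follows. Section \ref{S:background} states the two quoted results. Section \ref{S:proof} contains the whole proof: the factor map is built in Section \ref{S:split}, the growth hypothesis is used in Section \ref{S:growth}, and the order is used in Section \ref{S:entropy}. Section \ref{S:applications} lists some examples gained by dropping the order, and Section \ref{S:closing} discusses the scope of the method.

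\subsection{Conventions and Notation}\label{S:notation}
We write $m_{K}$ for the Haar probability measure of a compact group $K$. For $t\in\T$, let $\widetilde{t}$ be its representative in $[-1/2,1/2)$, and let $|t|=|\widetilde{t}\,|$. The indicator function of $g\in G$ is $\delta_{g}$. For a function $x$ on $G$, the left and right shifts are
\[(hx)(g)=x(h^{-1}g),\qquad (\rho_{h}x)(g)=x(gh).\]
Given $f=\sum_{s}f_{s}s\in\Z(G)$, we define an operator $D$, on both $\R^{G}$ and $\T^{G}$, by
\[(Dx)(g)=\sum_{s}f_{s}\,x(gs).\]
It commutes with left shifts and with reduction modulo $1$. Under the standard identification of $\T^{G}$ with the dual of $\Z(G)$, we have $X_{f}=\{x\in\T^{G}:Dx=0\}$, with $G$ acting by left shifts.

We say that $f$ \emph{has an $\ell^{2}$ formal inverse} if there is a $w\in\ell^{2}(G,\R)$ with $Dw=\delta_{1}$. Equivalently, $\xi(g)=w(g^{-1})$ satisfies $f\xi=\delta_{1}$. Observe that $D(hw)=\delta_{h}$ for every $h\in G$.

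\section{Background results}\label{S:background}

The two results in this section are not used for Theorem \ref{T:split} or Theorem \ref{T:main} (i). In both, $G$ is a countably infinite amenable group.

\begin{thm}[Ornstein--Weiss {\cite[Chapter III]{OW}}]\label{T:OW}
An essentially free factor of a Bernoulli shift over $G$, whose base may have finite or infinite entropy, is isomorphic to a Bernoulli shift.
\end{thm}

We also use that entropy does not increase under factor maps, that a Bernoulli shift has the entropy of its base, and that measure entropy is at most topological entropy. We need the last fact in the following form. Fix a right F\o lner sequence $(F_{n})$, so that $|F_{n}K\setminus F_{n}|/|F_{n}|\to 0$ for every finite $K\subseteq G$.

\begin{thm}[see {\cite[Chapter 9]{KL}}]\label{T:top}
Let $X\subseteq\T^{G}$ be closed and shift-invariant. Let $N(F,\varepsilon)$ be the largest size of a subset of $X$ in which any two distinct points differ by more than $\varepsilon$ at some coordinate in $F$. Then every invariant Borel probability measure on $X$ has entropy at most
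\[\lim_{\varepsilon\to 0}\limsup_{n\to\infty}\frac{\log N(F_{n},\varepsilon)}{|F_{n}|}.\]
\end{thm}

\section{Proof of the main Theorem}\label{S:proof}

\subsection{Splitting and Haar measure}\label{S:split}

\begin{proof}[Proof of Theorem \ref{T:split}]
Let $w\in\ell^{2}(G,\R)$ satisfy $Dw=\delta_{1}$, and write $\lambda=m_{\T^{G}}$.

We have $D(t\cdot hw)=t\delta_{h}$ for $t\in\R$ and $h\in G$. So the image of the homomorphism $D\colon\T^{G}\to\T^{G}$ contains every finitely supported point. This image is compact, so $D$ is onto. Hence $D_{*}\lambda$ is translation invariant, that is, $D_{*}\lambda=\lambda$.

If $v\in\T^{G}$ has distribution $\lambda$, then the variables $\widetilde{v(h)}$, $h\in G$, are independent and uniform on $[-1/2,1/2)$. In particular, they are orthogonal in $L^{2}(\lambda)$ and have equal norms. So for each $g\in G$ the series
\[y_{v}(g)=\sum_{h\in G}\widetilde{v(h)}\,(hw)(g)\]
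converges unconditionally in $L^{2}(\lambda)$. Reindexing gives $y_{kv}=ky_{v}$ almost everywhere for each $k\in G$, and applying $D$ term by term gives $(Dy_{v})(g)=\widetilde{v(g)}$ almost everywhere. Let $\sigma\colon\T^{G}\to\T^{G}$ be a Borel version of $v\mapsto y_{v}\bmod 1$. Then $\sigma$ is equivariant and $D\sigma(v)=v$, both almost everywhere.

Now set
\[\Phi(u)=u-\sigma(Du).\]
Since $D_{*}\lambda=\lambda$, the map $\Phi$ is equivariant and satisfies $D\Phi(u)=0$, both almost everywhere. So $\Phi_{*}\lambda$ is a probability measure on $X_{f}$. If $x\in X_{f}$, then $D(u+x)=Du$, and so $\Phi(u+x)=\Phi(u)+x$ for all $u$. As $\lambda$ is invariant under translation by $x$, so is $\Phi_{*}\lambda$. Therefore $\Phi_{*}\lambda=m_{X_{f}}$.
\end{proof}

\subsection{Growth and $\ell^{2}$ formal inverses}\label{S:growth}

For the rest of Section \ref{S:proof}, let $f$ satisfy (a) or (b) of Theorem \ref{T:main}. Since $X_{f}=X_{-f}$, we assume that $m>0$. Write $D=2m(1-Q)$, so that
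\[Q=\frac{1}{2}-\sum_{s\in S}\frac{a_{s}}{2m}\rho_{s}.\]

\begin{lem}\label{L:growth}
We have $\sum_{n\geq 0}\|Q^{n}\delta_{1}\|_{2}<\infty$. Consequently, $w=\frac{1}{2m}\sum_{n\geq 0}Q^{n}\delta_{1}$ lies in $\ell^{2}(G,\R)$ and satisfies $Dw=\delta_{1}$.
\end{lem}

\begin{proof}
The second statement follows from the first by telescoping. In case (a) we have $\|Q\|<1$, so we only need to treat case (b).

Replacing each $a_{s}$ with $-|a_{s}|$ can only increase $|Q^{n}\delta_{1}|$ at each point. So we may assume that $Q=\sum_{t\in S\cup\{1\}}q_{t}\rho_{t}$, where $\sum_{t}q_{t}=1$, $q_{1}=\frac12$, and $q_{s}\geq\frac{1}{2m}$ for $s\in S$. Put $b_{n}=\|Q^{n}\delta_{1}\|_{2}^{2}$. Fix $n$, and let $v=Q^{n}\delta_{1}$. This is a probability vector, so $0<b_{n}\leq 1$. For every $s\in S$,
\[b_{n}-b_{n+1}=\frac{1}{2}\sum_{t,t'}q_{t}q_{t'}\|\rho_{t}v-\rho_{t'}v\|_{2}^{2}\geq\frac{1}{4m}\|v-\rho_{s}v\|_{2}^{2}.\]
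Since $\rho$ is a unitary representation, the triangle inequality gives
\begin{equation}\label{E:move}
\|v-\rho_{h}v\|_{2}^{2}\leq 4mR^{2}(b_{n}-b_{n+1})\qquad\text{for all $h\in B_{R}(S)$.}
\end{equation}

Take $R=\lceil (2/(Cb_{n}))^{1/5}\rceil$. Then $|B_{R}(S)|\geq 2/b_{n}$, and $R\leq Ab_{n}^{-1/5}$ with $A=1+(2/C)^{1/5}$. The numbers $\ip{v,\rho_{h}v}$ are nonnegative, and their sum over $h\in G$ is $\|v\|_{1}^{2}=1$. So some $h\in B_{R}(S)$ has $\ip{v,\rho_{h}v}\leq b_{n}/2$, which means that $\|v-\rho_{h}v\|_{2}^{2}\geq b_{n}$. By \eqref{E:move}, we get $b_{n}\leq 4mA^{2}b_{n}^{-2/5}(b_{n}-b_{n+1})$. Dividing by $b_{n}^{1/2}$ and summing over $n$,
\[\sum_{n}b_{n}^{1/2}\leq 4mA^{2}\sum_{n}b_{n}^{-9/10}(b_{n}-b_{n+1})\leq 4mA^{2}\int_{0}^{1}t^{-9/10}\,dt<\infty.\qedhere\]
\end{proof}

Together, Lemma \ref{L:growth} and Theorem \ref{T:split} prove Theorem \ref{T:main} (i).

\subsection{Orderability and entropy}\label{S:entropy}

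Assume now that $\preceq$ is a left-invariant partial order on $G$ with $s\succ 1$ for all $s\in S$. Thus $gs^{-1}\prec g\prec gs$ for $g\in G$ and $s\in S$. Both entropy bounds reflect the fact that, once the larger coordinates are known, the equation
\begin{equation}\label{E:rec}
m\,x(g)=-\sum_{s\in S}a_{s}x(gs)
\end{equation}
leaves $m$ choices for $x(g)\in\T$.

\begin{lem}\label{L:lower}
The action $G\actson(X_{f},m_{X_{f}})$ factors onto the Bernoulli shift with base the uniform measure on $\Z/m\Z$.
\end{lem}

\begin{proof}
Define an equivariant map $\pi\colon X_{f}\to(\Z/m\Z)^{G}$ by $\pi(x)(g)=\lfloor m\,\widetilde{x(g)}\rfloor\bmod m$. Let $w$ be as in Lemma \ref{L:growth}. Since $\rho_{s}\delta_{g}=\delta_{gs^{-1}}$, the vector $w$ is supported on $\{h:h\preceq 1\}$. Hence $1=(Dw)(1)=mw(1)$. So $gw\bmod 1$ is a point of $X_{f}$ which equals $1/m$ at $g$ and vanishes at every $h\not\preceq g$.

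Let $F\subseteq G$ be finite and nonempty, and let $g$ be minimal in $F$. Translating $x$ by $gw\bmod 1$ preserves $m_{X_{f}}$, adds $1$ to $\pi(x)(g)$, and does not change $\pi(x)$ on $F\setminus\{g\}$. So $\pi(x)(g)$ is uniform and independent of $\pi(x)|_{F\setminus\{g\}}$. By induction on $|F|$, the coordinates of $\pi(x)$ are independent and uniform.
\end{proof}

\begin{lem}\label{L:upper}
For $X=X_{f}$, every finite $F\subseteq G$ and every integer $k\geq 1$, we have $N(F,2/k)\leq k^{|FS\setminus F|}m^{|F|}$.
\end{lem}

\begin{proof}
Let $Y$ be the set of functions $y\colon F\cup FS\to\T$ which take values in $\frac{1}{k}\Z/\Z$ on $FS\setminus F$ and satisfy \eqref{E:rec} at every $g\in F$. List $F$ so that larger elements precede smaller ones. Solving \eqref{E:rec} in this order shows that $|Y|=k^{|FS\setminus F|}m^{|F|}$.

It suffices to show that each $x\in X_{f}$ is within $1/k$ of some $y\in Y$ at every point of $F\cup FS$. Choose $y$ within $1/k$ of $x$ on $FS\setminus F$, and then go through the list. On reaching $g$, the condition to be met is
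\[m\,(y(g)-x(g))=-\sum_{s\in S}a_{s}\,(y(gs)-x(gs)).\]
By induction, the right side has a representative $r\in\R$ with $|r|\leq\sum_{s}|a_{s}|/k\leq m/k$. Take $y(g)=x(g)+r/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
If $m=1$, then $|S|\leq 1$, which rules out (b). So $f=1$, and $X_{f}$ is a point, the Bernoulli shift with entropy $0$.

Let $m\geq 2$. A Bernoulli shift over an infinite group with nontrivial base is essentially free. So Lemma \ref{L:lower} shows that $G\actson(X_{f},m_{X_{f}})$ is essentially free and has entropy at least $\log m$. By Lemma \ref{L:upper} and Theorem \ref{T:top}, its entropy is at most $\log m$. By part (i) and Theorem \ref{T:OW}, it is isomorphic to a Bernoulli shift.
\end{proof}

\section{Sample Applications}\label{S:applications}

The order was needed only for freeness and for the value of the entropy. For torsion-free groups, freeness is automatic.

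\begin{cor}\label{C:torsion free}
Let $G$ be a countably infinite, torsion-free, amenable group, and suppose that $f\in\Z(G)$ has an $\ell^{2}$ formal inverse. Then $G\actson(X_{f},m_{X_{f}})$ is isomorphic to a Bernoulli shift.
\end{cor}

\begin{proof}
We may assume that $X_{f}$ is not a point. Each $g\neq 1$ has infinite order, so it acts ergodically on $\T^{G}$, and hence on $X_{f}$ by Theorem \ref{T:split}. Its fixed point set therefore has measure $0$ or $1$. The second case is impossible, since the identity map of $X_{f}$ is not ergodic. So the action is essentially free, and Theorem \ref{T:OW} applies.
\end{proof}

\begin{example}
Corollary \ref{C:torsion free} applies to every $f$ which is invertible in $\ell^{1}(G)$. This answers, for amenable groups, the question raised in the introduction of \cite{LL} of whether all such $f$ over torsion-free groups give Bernoulli actions. For instance, one may take $f=5-a-a^{-1}-b-b^{-1}$ over the discrete Heisenberg group with standard generators $a,b$. No order makes both $a$ and $a^{-1}$ positive.
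\end{example}

\begin{example}
Let $S\subseteq G\setminus\{1\}$ be a finite symmetric generating set with $|B_{R}(S)|\geq CR^{5}$ for all $R\geq 1$. Such a bound holds, in particular, whenever $G$ is nonamenable. By Theorem \ref{T:main} (i), the harmonic model of the Cayley graph Laplacian $f=|S|-\sum_{s\in S}s$ is a factor of a Bernoulli shift.
\end{example}

\section{Closing Remarks}\label{S:closing}

The proof of Theorem \ref{T:split} gives a little more than its statement. The equivariant map $u\mapsto(\Phi(u),Du)$ has the almost everywhere inverse $(x,v)\mapsto x+\sigma(v)$. Its distribution has second marginal $m_{\T^{G}}$ and is invariant under translation by $X_{f}$ in the first coordinate, so it is the product measure. Thus
\[G\actson(\T^{G},m_{\T^{G}})\ \cong\ G\actson(X_{f}\times\T^{G},m_{X_{f}}\otimes m_{\T^{G}})\]
whenever $f$ has an $\ell^{2}$ formal inverse.

The price of this simplicity is that $\Phi$ starts from a Bernoulli shift of infinite entropy, while the maps in \cite{Hayes,LS,LL} start from finite alphabets. This makes no difference to the main theorems of \cite{Hayes}. It does mean that our argument says nothing about the injectivity conjecture stated there, and that it does not recover the isomorphisms of \cite{LS,LL} for nonamenable groups.

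\end{document}
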